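\documentclass[preprint,aps,amsmath,amssymb]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\uu}{~{\rm erg/cm^3}}

\begin{document}

\title{On the suppression of the Glashow resonance by muon cooling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sources that make only $\pi^+$ and cool their muons are usually assigned no $\bar\nu_e$ flux at the Glashow resonance (GR, 6.3 PeV). We determine how far synchrotron and Thomson cooling can lower the $\bar\nu_e$ fraction $f$ at Earth, for arbitrary pion spectra and arbitrary distributions of fields, Doppler factors and redshifts. Let $\gamma$ be the local index of the neutrino spectrum and $P\simeq0.22$ the $\bar\nu_\mu\to\bar\nu_e$ probability. For depolarized muons we prove (1) that $f\ge0.008\,P\,(3-\gamma)$, where the threshold $\gamma=3$ is exact and the constant cannot be raised to 0.01; (2) that a small measured $f$ from a $\pi^+$ source with a power-law spectrum fixes its Doppler-scaled energy density within a factor of six; and (3) that antineutrinos carry at least 7.2\% of the emitted neutrino energy, which is the best possible bound.
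\end{abstract}

\maketitle

\section{Introduction}

The TeV--PeV neutrinos discovered by IceCube \cite{IC13} are thought to come from charged pions made in $pp$ or $p\gamma$ collisions. Their antineutrino content records both the charge of the pions and the energy lost by the muons before decay. Scattering on nucleons reveals little of this content. The Glashow resonance (GR) \cite{Glashow},
\be
\bar\nu_e e^-\to W^-,\qquad E_G\simeq M_W^2/2m_e\simeq6.3~{\rm PeV},
\ee
instead measures the share $f$ of $\bar\nu_e$ in the all-flavor flux $\Phi$.

Before any GR event was known, Sahu and Zhang \cite{SZ} argued that a deficit would point to $\pi^+$ sources in which muons cool and pions do not (see also Ref.~\cite{Barger}). Comparing cooling times with lifetimes, they confined the magnetic plus photon energy density to
\be
3.8\times10^3\uu<U_T<7.3\times10^6\uu .
\label{old}
\ee
IceCube has since reported a GR candidate at $6.05\pm0.72$ PeV \cite{IC21}. It disfavors ideal muon-damped $p\gamma$ sources at about $2\sigma$ \cite{HLV}, and gives $0.02\le f\le0.72$ at 90\% C.L. for an $E^{-2.37}$ flux \cite{LSV}. Both analyses represent such sources by $f=0$.

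Cooling itself has been studied in detail \cite{RM,KW,LLM,KOT,Hummer}. Kashti and Waxman \cite{KW} solved the decay chain for one zone, with power-law injection and fixed energy fractions, and found $f$ to be practically zero at high energy. Exact decay spectra and the pile-up of cooled muons were included in Refs.~\cite{LLM,Hummer}. GR rates have been computed for specific sources with $\pi^-$ contamination \cite{Biehl,Fiorillo}, and Ref.~\cite{Fiorillo} notes that they probe the magnetic field. Spectral and flavor fits limit the average field to below 10 kG--10 MG \cite{BT}; see Ref.~\cite{B26} for recent forecasts.

These calculations adopt an injection spectrum or a source model. Here we derive bounds that need neither and that hold for any sum over sources. To our knowledge, no positive lower bound on $f$ valid at all field strengths has been given before.

\section{The ``complete muon damping'' problem}

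Equation (\ref{old}) does not say how small $f$ becomes, or whether a suitable mixture of sources can make it vanish. To answer this we need the exact yields of the chain
\be
\pi^+\to\mu^+\nu_\mu,\qquad \mu^+\to e^+\nu_e\bar\nu_\mu
\ee
and of its conjugate. We take the whole flux to come from these chains. As in Ref.~\cite{SZ}, the ultrarelativistic particles $i=\pi,\mu$ lose energy only at the comoving rate
\be
|\dot E_i|=\tfrac43\sigma_Tc\,(m_e/m_i)^2(E_i/m_ic^2)^2U_T,
\ee
with $U_T$ constant along a given chain. A \emph{population} is any positive superposition of chains with different initial energies, $U_T$, Doppler factors $\delta$ and redshifts $z$. Oscillations are averaged, with $P\equiv P_{\mu e}\simeq0.22<P_{ee}$.

We treat the muons as unpolarized. Helicity would be conserved for $g=2$ \cite{LLM}, but the anomalous moment rotates it at about $10^2(B/{\rm G})~{\rm s^{-1}}$ \cite{BMT}, while a 6 PeV muon lives about $10^2$ s. Arbitrary polarization is considered in Sec.~III.

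Let $r=m_\mu^2/m_\pi^2=0.573088$ and $\ell=1-r$. In pion decay, $x=E_\mu/E_\pi$ is uniform on $[r,1]$. In muon decay, $y=E_\nu/E_\mu\in[0,1]$ has the decreasing densities \cite{LLM}
\be
F_\mu=\tfrac53-3y^2+\tfrac43y^3,\qquad F_e=2-6y^2+4y^3\le\tfrac65F_\mu .
\label{F}
\ee
Brackets denote averages, with $y$ drawn from $F_\mu$. Thus
\be
\av{x^n}=\frac{1-r^{n+1}}{(n+1)\ell},\qquad
\av{y^n}=\frac{2(n+6)}{(n+1)(n+3)(n+4)} .
\ee

From now on all energies are observed ones, and $U\equiv U_T(1+z)^2/\delta^2$. A particle born at $E_0$ survives down to $E'$ with probability $\exp[-\frac12E_{i,c}^2(E'^{-2}-E_0^{-2})]$ \cite{KW}, where
\be
E_{i,c}^2=\frac{3m_i^5c^5}{4\sigma_Tm_e^2\tau_iU},\qquad
q^2\equiv\frac{E_{\mu,c}^2}{E_{\pi,c}^2}=r^{5/2}\frac{\tau_\pi}{\tau_\mu}=2.9461\times10^{-3},
\ee
and $\tau_i$ is the lifetime at rest. For a neutrino energy $E$, define
\be
w=\frac{E^2}{\ell^2E_\pi^2},\qquad v=\frac{E^2}{E_\mu^2},\qquad
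a=\frac{\ell^2E_{\pi,c}^2}{2E^2},\qquad b=\frac{E_{\mu,c}^2}{2E^2}=\eta a ,
\ee
with $\eta=q^2/\ell^2=0.016165$. At the resonance $b=U_0/2U$, where $U_0=3.48\times10^4\uu$.

Let $\xi,\xi'$ be independent exponential variables of unit mean. By the survival law, a pion born at $w_0$ decays at $w=w_0+\xi/a$. Its muon is born at $v_0=\ell^2w/x^2$ and decays at $v_0+\xi'/b$. The yields $E\,dN/dE$ of the direct $\nu_\mu$ and of the $\bar\nu_\mu$ are therefore
\be
J_d=\int_{w_0}^1ae^{-a(w-w_0)}\sqrt w\,dw,\qquad
\bar J=\int_{w_0}^\infty ae^{-a(w-w_0)}K(w)\,dw ,
\label{J}
\ee
with $J_d=0$ for $w_0\ge1$, and
\be
K(w)=\av{H(\ell^2w/x^2+\xi'/b)},\qquad H(v)=\sqrt v\,F_\mu(\sqrt v).
\label{K}
\ee
Here $H=0$ for $v\ge1$. The $\nu_e$ yield $J_e$ has $F_e$ in place of $F_\mu$, so $J_e\le1.2\bar J$. The total is $J=J_d+\bar J+J_e$, and $f=P\bar J/J$.

As $a\to0$ at fixed $w_0<1$, $J_d$ is of order $a$ and $\bar J$ is of order $a^2$. A strong enough field thus makes $f$ arbitrarily small. Such a field also cools the pions and steepens the spectrum. The problem is to find the smallest $f$ compatible with a given index $\gamma=-d\ln\Phi/d\ln E$.

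\section{Constraints on the antineutrino flux and the emission environment}

We prove three statements.

(1) For every population of $\pi^\pm$, at every energy where $\gamma$ is defined,
\be
f\ge\kappa P\,(3-\gamma),\qquad\kappa=0.008 .
\label{floor}
\ee
For each $2.1\le\gamma<3$ some population has $f<0.01P(3-\gamma)$. For $\gamma\ge3$ the infimum of $f$ is zero.

(2) For a $\pi^+$ population with $U_{\min}\le U\le U_{\max}$, at $E=E_G$,
\begin{align}
U_{\max}&\ge2.4\times10^3\,(P/f)\uu &&\text{if } f\le P/13,\label{low}\\
U_{\min}&\le1.3\times10^6\,(3-\gamma)^{-1}\uu &&\text{if }\gamma<3,\label{up1}\\
U_{\min}&\le1.4\times10^4\,(P/f)\uu &&\text{if }2\le\gamma\le3.\label{up2}
\end{align}
The last line also assumes $\Phi(E')\le\Phi(E_G)(E'/E_G)^{-\gamma}$ for $E'\ge\ell E_G=2.7$ PeV. This holds for a power law with or without an exponential cutoff.

(3) For every population, antineutrinos carry at least 7.2\% of the total energy in $\nu+\bar\nu$, and the bound is sharp.

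\medskip
We first collect some properties of the kernel $K$. Put
\be
k(w)=\Big\langle\tfrac12\int_{v_0}^\infty H\,dv\Big\rangle
=\av{y^2\,\Theta(x^2y^2-\ell^2w)},
\label{k}
\ee
where $\Theta$ is the step function. On $(0,1)$, $H''=\frac83-\frac94v^{-1/2}-\frac5{12}v^{-3/2}\le0$. So $H$ is log-concave, and $H(v_0+u)/H(u)$ does not increase with $u$. The mean of $u\ge0$ under the weight $H(v_0+u)$ is then at most its value for $v_0=0$, which is $\av{y^4}/\av{y^2}=45/112<0.402$. Jensen's inequality gives
\be
2b\,e^{-0.402b}\,k(w)\le K(w)\le2b\,k(w).
\label{Kk}
\ee

For $w\le1$, write $\mu_n=\av{(\ell/x)^n}$. Then
\begin{align}
k&=\tfrac8{45}-\tfrac59\mu_3w^{3/2}+\tfrac35\mu_5w^{5/2}-\tfrac29\mu_6w^3\nonumber\\
&=0.177778-0.103520\,w^{3/2}+0.041209\,w^{5/2}-0.009565\,w^3 .
\label{kpoly}
\end{align}
In particular $k(1)\ge0.1059$, and on $[0,1]$
\be
k\ge0.1777-0.1036\,w^{3/2},\qquad k\ge0.1777-0.0719\,w .
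\label{kmin}
\ee
The second bound holds because $[k(0)-k(w)]/w$ is increasing there.

Equation (\ref{k}) also gives $\int_0^\infty w^nk\,dw=\av{x^{2n+2}}\av{y^{2n+4}}/[(n+1)\ell^{2n+2}]$, which equals 0.24841, 0.25204 and 0.42545 for $n=0,1,2$. Subtracting the integrals of Eq.~(\ref{kpoly}), the moments $T_n=\int_1^\infty(w-1)^nk\,dw$ are $T_0=0.10266$, $T_1=0.08282$ and $T_2=0.11499$. Let $T(a)=\int_1^\infty e^{a(1-w)}k\,dw$. Jensen's inequality for $e^{-au}$ and for $(1-e^{-u})/u$ gives, respectively,
\be
T(a)\ge0.1026\,e^{-0.807a},\qquad
T(1)\le T_0-\frac{T_1^2}{T_2}\big(1-e^{-T_2/T_1}\big)<0.058 .
\label{T}
\ee

The ratio $K(w)/\sqrt w$ is the average of $(\ell^2/x^2+\xi'/bw)^{1/2}F_\mu(\sqrt{\ell^2w/x^2+\xi'/b})$, and both factors decrease with $w$. Hence
\be
\bar J\ge K_1(b)\,J_d,\qquad K_1(b)\equiv K(1)\ge0.2118\,b\,e^{-0.402b}.
\label{K1}
\ee
Moreover $K_1$ increases with $b$, because $h(u)=\av{H(\ell^2/x^2+u)}$ is non-increasing. Indeed $h'(0)=\frac56\mu_{-1}-\frac92\mu_1+\frac83\mu_2=-0.12$, and $h$ is concave up to $u=1-\ell^2/r^2=0.445$. For larger $u$ every argument of $H$ exceeds 0.62, beyond its maximum at $v\simeq0.27$.

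\medskip
To prove (1), we introduce the linear operation
\be
S[J]=2J+E\,dJ/dE=(3-\gamma)J .
\ee
For $\pi^+$, Eq.~(\ref{floor}) reads $\bar J\ge\kappa S[J]$. Both sides add over sources, so it is enough to prove it for a single chain.

Since $w_0,v_0\propto E^2$ and $a,b\propto E^{-2}$, differentiation and an integration by parts give, for $w_0<1$,
\begin{align}
S[J_d]&=3J_d-2ae^{-a(1-w_0)}\label{Sd}\\
&=2a\Big[\int_{w_0}^1ae^{-a(w-w_0)}w^{3/2}dw-w_0^{3/2}\Big].\label{Sd2}
\end{align}
Likewise, the yield $j$ of a muon born at $v_0<1$ obeys
\be
S[j]=2b\Big[\int_{v_0}^1be^{-b(v-v_0)}vH\,dv-v_0H(v_0)\Big]\le2bj ,
\label{Smu}
\ee
and the same holds for the electron flavor. All decay spectra $dN/dE$ are non-increasing, so every component also has $S\le3J$. We obtain
\begin{align}
S[J]&\le3J_d+6.6\bar J,\label{SA}\\
S[J]&\le S[J_d]+4.4\,b\bar J.\label{SB}
\end{align}

Equation (\ref{SA}) settles the case $w_0\ge1$. It also settles $a\ge8$: then $K_1\ge K_1(8\eta)>0.0259$, so $S[J]\le(3/K_1+6.6)\bar J<125\bar J=\bar J/\kappa$.

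Now let $a\le8$ and $w_0<1$. By Eqs.~(\ref{J}), (\ref{Kk}), (\ref{Sd}) and (\ref{SB}), it suffices to show that
\be
\int_{w_0}^1e^{a(1-w)}\big(\tfrac32\sqrt w-\lambda k\big)\,dw\le1+\lambda T(a),
\label{goal}
\ee
where
\be
\lambda=\frac b\kappa\,e^{-0.402b}(1-4.4\kappa b)\ge2.02\,a\,(1-0.0071a).
\ee

\emph{The range $2.3\le a\le8$.} Here $\lambda\ge4.57$ and $\lambda\ge1.9a$. From $\sqrt w\le0.35+w/1.4$ and Eq.~(\ref{kmin}),
\be
\tfrac32\sqrt w-\lambda k\le A_0-A_1(1-w),
\ee
with $A_0=1.597-0.1058\lambda$ and $A_1=1.071+0.0719\lambda$. If $A_0\le0$ we are done. Otherwise the left side of Eq.~(\ref{goal}) is at most
\be
\int_0^{A_0/A_1}e^{at}(A_0-A_1t)\,dt=\frac{A_0^2}{A_1}\,\frac{e^\zeta-1-\zeta}{\zeta^2},\qquad \zeta=\frac{aA_0}{A_1}.
\ee
As a quadratic in $\lambda$, $3.857A_1-\lambda A_0$ has negative discriminant. Thus $\zeta\le3.857/1.9=2.03$, and the second factor is below 1.113. The first factor decreases with $\lambda$ and is below 0.886 at $\lambda=4.57$. Their product is less than one.

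\emph{The range $a\le2.3$.} Here $\lambda\ge a/\theta$ with $\theta=0.504$, so it suffices that
\be
Z(w_0)\equiv\int_{w_0}^1e^{a(1-w)}\Big(k-\frac{3\theta}{2a}\sqrt w\Big)dw+T(a)+\frac\theta a\ge0 .
\ee
Using $k\le8/45$ and keeping only the positive part of the integrand,
\be
Z(0)-Z(w_0)\le e^a\int_0^\infty\Big(\frac8{45}-\frac{3\theta}{2a}\sqrt w\Big)_+dw
=\frac{4(8/45)^3}{27\theta^2}a^2e^a\le0.00328\,a^2e^a .
\ee
An integration by parts gives
\be
Z(0)=T(a)+\sum_{n\ge0}\frac{C_na^n}{n!},\qquad C_n=\int_0^1(1-w)^n(k-\theta w^{3/2})\,dw .
\ee
Equation (\ref{kpoly}) yields $C_0\ge-0.0559$ and $C_1\ge0.0215$. For $n\ge2$, Eq.~(\ref{kmin}) yields $C_n\ge0.1777/(n+1)-0.6076\,{\rm B}(n+1,\frac52)>0$, where B is the beta function. Keeping $n\le5$, we find
\begin{align}
Z(w_0)&\ge-0.0559+0.0215a+0.1026e^{-0.807a}+a^2\varphi(a),\\
\varphi(a)&=0.01418+0.00459a+0.00104a^2+0.00018a^3-0.00328e^a .\nonumber
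\end{align}
The function $\varphi$ is concave, with $\varphi(0)>0$ and $\varphi(2.3)>-0.0003$. Hence $a^2\varphi\ge-0.0007a$. The tangent bound $e^{-t}\ge(1+\ln4-t)/4$ gives $0.1026e^{-0.807a}\ge0.0612-0.0208a$. Adding the terms, $Z(w_0)\ge0.005$. This proves Eq.~(\ref{floor}) for $\pi^+$.

For a $\pi^-$, the $\bar\nu_e$ yield at Earth is $PJ_d+P_{ee}J_e\ge P(J_d+J_e)$. With $G=F_\mu+F_e$ we have $3G+yG'=11-45y^2+32y^3\le5.5F_e$. So $S[J]\le3J_d+5.5J_e$, and Eq.~(\ref{floor}) holds even with $\kappa=1/5.5$.

To see that the bound is nearly attained, take a $\pi^+$ with $a=1$ and very high initial energy, $w_0\to0$. Then $J_d=0.3789$ and $S[J_d]=0.4011$. Since $\int_0^1e^{1-w}k\,dw<0.2611$, Eqs.~(\ref{Kk}) and (\ref{T}) give
\be
\bar J\le2\eta e^{-1}(0.2611+0.058)<0.0038 .
\ee
For $w_0=0$, each muon-decay yield is $ab\propto E^{-4}$ times an integral of $e^{-aw-bu}$ against a fixed non-negative function. That integral increases with $E$, so these yields have $S\ge-2J$. Therefore $S[J]\ge S[J_d]-4.4\bar J>0.384$ and $J<0.388$. This zone has $\gamma<2.1$ and $\bar J<0.0099\,S[J]$.

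Now add a zone with $w_0=0$ and $a\to0$, weighted to contribute a fixed $J$. Its contributions to $\bar J$ and $S$ tend to zero. The mixture thus reaches any $\gamma\in[2.1,3)$ with $f<0.01P(3-\gamma)$. Zones with $a\to0$ and $0\le w_0<1$ have $f\to0$ and, by Eq.~(\ref{Sd}), $\gamma\to3/(1-w_0^{3/2})$. This covers $\gamma\ge3$ and completes (1).

A floor for $\pi^+$ sources survives any muon polarization. The spectra are then mixtures of the two helicity cases \cite{LLM}
\be
(F_\mu,F_e)=\big(2(1-y)^2(1+2y),\,12y(1-y)^2\big),\quad\big(\tfrac43(1-y^3),\,4(1-y)^3\big),
\ee
and both satisfy $3G+yG'\le12F_\mu$. By Eq.~(\ref{Sd}), $S[J_d]/J_d$ is largest at $w_0=0$. There, by Eq.~(\ref{Sd2}), it is $2a$ times the mean of $w$ under $e^{-aw}\sqrt w$ on $[0,1]$, and this mean is at most $3/5$. So
\be
S[J_d]\le\min(3,\,1.2a)\,J_d .
\label{slope}
\ee
The smaller of the two $F_\mu$ is decreasing. For $y\ge\ell$ it is the first one, and $yF_\mu$ decreases there too. Thus $\bar J\ge K_1J_d$ holds with a new increasing $K_1\ge0.1256\,be^{-b}$. Separating $a\le2.5$ from $a\ge2.5$ gives $S[J]\le(616+12)\bar J$, so Eq.~(\ref{floor}) holds with $\kappa=0.0015$.

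\medskip
Next we prove (2). Equation (\ref{K1}) and the monotonicity of $K_1$ give
\be
\frac fP\ge\frac{K_1}{1+2.2K_1},\qquad K_1=K_1(U_0/2U_{\max}).
\label{fK}
\ee
If Eq.~(\ref{low}) failed, the argument of $K_1$ would exceed $7.25f/P$, which is at most 0.56. Then $K_1\ge1.22f/P$, and the right side of Eq.~(\ref{fK}) would exceed $f/P$, a contradiction.

Equations (\ref{Smu}) and (\ref{slope}), with $2b<1.2a$, give $S[J]\le1.2aJ$ for each chain. Hence $3-\gamma\le0.6\,U_0/(\eta U_{\min})$, which is Eq.~(\ref{up1}).

For Eq.~(\ref{up2}), let $\phi\le\Phi$ be the direct $\nu_\mu$ spectrum, and $N(E')$ the number of pions that decay above $E'$ in the same normalization. Each decay gives a flat spectrum on $[0,\ell E_\pi]$. So for $E'\ge E=E_G$,
\be
N(E')=\ell E'\phi(\ell E')+\int_{\ell E'}^\infty\phi(E'')\,dE''
\le\frac{\gamma}{\gamma-1}\,E\Phi(E)\Big(\frac{\ell E'}E\Big)^{1-\gamma}.
\ee
Equations (\ref{k}) and (\ref{Kk}) give $\bar J\le(U_0/U_{\min})\av{y^2N(E/xy)}$. Therefore
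\be
\frac fP\le A(\gamma)\frac{U_0}{U_{\min}},\qquad
A(\gamma)=\frac{\gamma}{\gamma-1}\,\frac{\av{x^{\gamma-1}}\av{y^{\gamma+1}}}{\ell^{\gamma-1}} .
\ee
Every factor of $A$ is log-convex, and $A(2)=0.395$, $A(3)=0.373$. Thus $A<0.4$ on $[2,3]$, and Eq.~(\ref{up2}) follows.

For a single value of $U$, Eqs.~(\ref{low}) and (\ref{up2}) leave a window narrower than a factor of six. Equation (\ref{old}), which corresponds to $\delta=1+z$, spans a factor of 1900. At its lower edge $K_1\ge K_1(2.5)>0.193$, so $f\gtrsim0.03$ and the resonance is only mildly suppressed. Reducing the 50 events estimated in Ref.~\cite{SZ} for $f=1/6$ to a single event would need $U>1.5\times10^5\uu$, forty times that edge.

The GR candidate constrains the other edge. For the $E^{-2.37}$ flux and the limit $f\ge0.02$ of Ref.~\cite{LSV}, a pure $\pi^+$ population must contain sources with
\be
U\lesssim1.5\times10^5\uu,\qquad B\lesssim2~{\rm kG}\times\frac{\delta}{1+z}.
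\ee
This energy density is about fifty times below the upper edge of Eq.~(\ref{old}). Unlike the limit of Ref.~\cite{BT}, the bound assumes no $\pi^-$ and applies to the least magnetized sources.

\medskip
Finally we prove (3). Let $\rho$ be the ratio of the mean muon energy at decay to the mean pion energy at decay. It is the average of
\be
g(w)=\big\langle[x^{-2}+\xi'/(q^2aw)]^{-1/2}\big\rangle
\ee
over $w\ge w_0$ with weight $w^{-1/2}e^{-aw}$. Since $g$ increases, $\rho$ is smallest for $w_0\to0$. There we use $\av{\xi^{-1/2}}=\sqrt\pi$ and $\av{(s\xi+s'\xi')^{-1/2}}=\sqrt\pi/(\sqrt s+\sqrt{s'})$. The latter follows from the density $(e^{-t/s}-e^{-t/s'})/(s-s')$ of the sum. The field strength cancels, and
\be
\rho\ge\Big\langle\frac{xq}{x+q}\Big\rangle=q-\frac{q^2}{\ell}\ln\frac{1+q}{r+q}=0.05070 .
\ee
The direct neutrino takes on average $\ell/2$ of the pion energy. The other two take $7/20$ and $3/10$ of the muon energy. For a $\pi^+$ the antineutrino share is thus
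\be
\frac{0.35\rho}{\ell/2+0.65\rho}\ge0.072 ,
\label{sum}
\ee
and its minimum is approached as $w_0\to0$. For a $\pi^-$ the share exceeds $0.3/0.65$. Summing over chains proves (3). Without cooling the $\pi^+$ share is 0.38, so no field lowers it by more than a factor of 5.3.

\section{Conclusions}

Radiative cooling cannot remove the Glashow resonance from a pion-decay flux that is harder than $E^{-3}$ at 6.3 PeV. For $2.1\le\gamma<3$, the smallest attainable $\bar\nu_e$ fraction lies between $0.008P(3-\gamma)$ and $0.01P(3-\gamma)$; we have not found the exact constant. The time-scale window of Ref.~\cite{SZ} is replaced by Eqs.~(\ref{low})--(\ref{up2}), which tie the energy density to measurable quantities. The energy-integrated antineutrino share obeys the sharp bound (\ref{sum}).

If the measured indices 2.37 \cite{IC22} or about 2.8 \cite{IC25} extend to the resonance, the floor is $f\ge1.1\times10^{-3}$ or $3.5\times10^{-4}$. These values are below projected sensitivities \cite{LSV}, so the bounds on $U$ are of more immediate use. Our derivation does not cover adiabatic or Klein--Nishina losses, fields that vary along a decay chain, or neutrinos from parents other than pions. A flux violating these bounds would require an ingredient outside the assumptions of Sec.~II, since no choice of injection spectra or field strengths could produce it.

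\end{document}
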